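# Sharp entropic uncertainty for non-relativistic quantum particles in a disclination background with flux field

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how small the sum of the position and momentum Shannon entropies can be for a particle on a cone of angle $2\pi\alpha$ threaded by an Aharonov–Bohm flux $\Phi$. For every sufficiently small real $\alpha$, every flux and every state with finite entropies, we prove that $S_r+S_p\ge 2\ln(\pi e\alpha)$. This value is attained exactly when the flux is an integer. For states of definite angular momentum, including all levels of the pseudoharmonic oscillator in a magnetic field, the inequality holds for every $0<\alpha\le1$. For general states it fails when $1/2<\alpha<1$: at integer flux and $\alpha<1$, the Gaussian is a local minimizer if and only if $\alpha\le1/2$. We also show that the flux raises the optimal constant logarithmically in $\operatorname{dist}(\Phi,\mathbb Z)/\alpha$. The main tool is a multiscale estimate for the sum of plane waves produced by the cone.

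**Keywords:** Schrödinger equation; Disclinations; Aharonov–Bohm flux; Shannon entropy; Uncertainty relations; Symmetry breaking.

## 1. Introduction

A charged particle near a disclination remains exactly solvable when a uniform magnetic field, a flux line and a pseudoharmonic potential are added. Ahmed and Moreira [1] solved this model and tabulated Shannon entropies for the three lowest levels with $\ell=0$. They compared these with the flat-space relation $S_r+S_p\ge d\ln(\pi e)$, taking $d=1$. That relation was conjectured by Hirschman [2] and proved by Beckner [3] and by Białynicki-Birula and Mycielski [4] (BBM). Its proof uses the Euclidean structure, so it does not say which inequality holds on a cone.

Without flux, the Fourier transform of the cone is the planar $(0,2\alpha)$-generalized Fourier transform of Ben Saïd, Kobayashi and Ørsted [5]. Johansen [6] obtained a non-sharp entropic inequality for it when $1/\alpha$ is an integer, and raised the question of sharp constants. For those angles the cone is a quotient of the plane, and the sharp constant follows from BBM. For other angles, pointwise kernel bounds are known [7, 8], also with flux [9]. At integer flux such bounds give at best $2\ln(2\pi\alpha)$. Related entropic inequalities concern central potentials in flat space [10] and Riemannian spaces with a different definition of momentum [11]. I know of no sharp result for a cone that is not a quotient of the plane.

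The goal of this paper is the inequality
$$S_r+S_p\ \ge\ 2\ln(\pi e\alpha). \tag{1}$$
We prove it for all states and all fluxes whenever $\alpha$ lies below an absolute constant $\alpha_0$. It does not depend on the potential or on the uniform field. The constant $\alpha_0$ supplied by the proof is extremely small. Some restriction is necessary, because (1) is false for $1/2<\alpha<1$.

Section 2 describes the system and its momentum distribution. Section 3 proves the main estimate, which concerns the higher angular modes. Section 4 derives the entropic results, and Section 5 concludes. We set $\hbar=1$. The letter $C$ and all constants implied by $O(\cdot)$ are absolute, and may change from line to line.

## 2. Quantum system and its momentum distribution in conical geometry

The section transverse to the defect has metric $dr^2+\alpha^2r^2d\phi^2$, with $0<\alpha\le1$ and $\phi$ of period $2\pi$. Put
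$$\lambda=1/\alpha,\qquad \nu_\ell=\lambda|\ell-\Phi| .$$
A gauge transformation shifts $\Phi$ by an integer, so we assume $|\Phi|\le1/2$. Then $\nu_0=\operatorname{dist}(\Phi,\mathbb Z)/\alpha$, and $\nu_\ell\ge\lambda|\ell|/2$ for $\ell\ne0$.

For mass $M$, cyclotron frequency $\omega_c$ and potential $ar^2+b/r^2+c$ with $b\ge0$, the bound states found in [1] are
$$\Psi_{n,\ell}\propto r^je^{-\Omega r^2/2}L_n^{(j)}(\Omega r^2)\,e^{i\ell\phi},\qquad j=\sqrt{\nu_\ell^2+2Mb},\quad \Omega=\sqrt{2Ma+M^2\omega_c^2/\alpha^2}. \tag{2}$$

We use the measure $dm=r\,dr\,d\phi/\pi$, so that the area element is $\pi\alpha\,dm$. If $\Psi$ is normalized with respect to area, then $\psi=\sqrt{\pi\alpha}\,\Psi$ is normalized in $L^2(dm)$.

For $\psi=\sum_\ell\psi_\ell(r)e^{i\ell\phi}$, the momentum wave function is given by the unitary map
$$(F\psi)(p,\phi')=\sum_\ell e^{-i\pi\nu_\ell/2}e^{i\ell\phi'}\int_0^\infty J_{\nu_\ell}(pr)\,\psi_\ell(r)\,r\,dr. \tag{3}$$
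This is the momentum measured by time of flight. Indeed, let $H_0$ be the kinetic energy on the cone with the flux line, with the regular (Friedrichs) condition at the apex. The standard propagator [8, 9] reads
$$(e^{-itH_0}\psi)(r,\phi)=\frac{M}{it}\,e^{iMr^2/2t}\,F\big[e^{iMr^2/2t}\psi\big](Mr/t,\phi).$$
Hence $|F\psi|^2$ is the limiting distribution of $(Mr/t,\phi)$. For $\alpha=1$ and $\Phi=0$, $F$ is the ordinary Fourier transform.

Define
$$S(\psi)=-\int|\psi|^2\ln|\psi|^2\,dm,\qquad \Sigma(\psi)=S(\psi)+S(F\psi).$$
We call $\psi\in L^2$ *admissible* if both integrals converge absolutely. The entropies taken with respect to area satisfy
$$S_r+S_p=\Sigma(\psi)+2\ln(\pi\alpha). \tag{4}$$
Thus (1) says that $\Sigma\ge2$. The functional $\Sigma$ is invariant under dilations. For $\Phi=0$, the Gaussian $g=e^{-r^2/2}$ satisfies $Fg=g$ and $\Sigma(g)=2$.

### 2.1 Kernel of the higher modes

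Let $P_\perp$ project onto the modes $\ell\ne0$. The kernel of $FP_\perp$ with respect to $dm$ is $\frac12K(pr,\phi'-\phi)$, where
$$K(z,\theta)=\sum_{\ell\ne0}e^{-i\pi\nu_\ell/2}J_{\nu_\ell}(z)\,e^{i\ell\theta}.$$
We need the familiar splitting into geometric and diffracted waves [8, 9], with errors uniform in $\alpha$ and $\Phi$.

**Lemma 1.** *If $z\le\lambda/10$, then $|K|\le C\alpha$. For every $z$ and almost every $\theta$, with $t_k=\alpha(\theta+2\pi k)$,*
$$K(z,\theta)=\alpha\sum_{k:\,|t_k|<\pi}e^{i\Phi(\theta+2\pi k)}e^{-iz\cos t_k}+O\big(\alpha+(1+z)^{-1/3}\big). \tag{5}$$
*In particular, $|K|\le C$.*

*Proof.* For $z\le\lambda/10$ and $\nu\ge\lambda/2$ we have $|J_\nu(z)|\le(ez/2\nu)^\nu\le e^{-\nu}$. Summing over $\ell$ gives the first claim.

For the second claim we use Schläfli's formula
$$e^{-i\pi\nu/2}J_\nu(z)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-iz\cos t}\cos\nu t\,dt-\frac{\sin\pi\nu}{\pi}\int_0^\infty e^{iz\cosh t-\nu t}\,dt .$$
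At $\nu=\nu_\ell$, the first term is the $\ell$-th Fourier coefficient of the main term of (5). The coefficient with $\ell=0$ must be removed. It is $O((1+z)^{-1/3})$, uniformly in $\nu_0$, by van der Corput's second and third derivative tests.

In the second term put $\tau=\lambda t$ and write $\sin\pi\nu_\ell=\operatorname{sgn}(\ell)\sin\pi\lambda(\ell-\Phi)$. The sum over $\ell\neq0$ becomes a combination of two series, with $\chi=\theta\pm\pi\lambda$:
$$\sum_{\ell\ne0}\operatorname{sgn}(\ell)\,e^{-|\ell-\Phi|\tau+i\ell\chi}=\frac{i\cosh(\Phi\tau)\sin\chi}{\cosh\tau-\cos\chi}+\sinh(\Phi\tau)\sum_{\ell\ne0}e^{-|\ell|\tau+i\ell\chi}.$$
The last term is at most $e^{-\tau/2}$ in modulus. The fraction is at most $C|\sin\chi|/(\tau^2+\sin^2\chi)$ for $\tau\le1$, and at most $Ce^{-\tau/2}$ for $\tau\ge1$. The integral of the modulus over $\tau$ is therefore bounded. Since $dt=\alpha\,d\tau$, the contribution is $O(\alpha)$. This bound also justifies comparing Fourier coefficients by Fubini's theorem. ∎

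## 3. Spreading properties of the higher angular modes

For $0\le\delta\le1$, let $\|\cdot\|_\delta$ denote the operator norm from $L^{2/(1+\delta)}$ to $L^{2/(1-\delta)}$. This section proves the following estimate.

**Proposition 2.** *Let $c_0=1/20000$. For all $0<\alpha\le1$ and $|\Phi|\le1/2$,*
$$\|FP_\perp\|_\delta\le(C\alpha^{c_0})^{\delta/2},\qquad 0\le\delta\le1/4 .$$

A pointwise bound on $K$ cannot give this. For integer $\lambda$ and $\Phi=0$, the waves in (5) return almost in phase at arbitrarily large $z$, so $\sup|K|\ge1$. We show instead that these resonances cannot fill a sizeable part of a product set.

The individual tools are standard: repeated Cauchy–Schwarz as used for multiplicative convolutions [12], the double large sieve [13], and dependent random choice [14]. The difficulty is that the sets may involve arbitrarily many length scales, so no constant factor may be lost from one scale to the next.

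### 3.1 Unrolling the cone

Since $|K|\le C$, the Riesz–Thorin theorem gives the proposition when $\alpha$ is bounded below. We may therefore take $\alpha$ as small as we wish. Set
$$D=\lfloor\lambda^{1/10}\rfloor,\qquad \eta=D^{-1/2000},\qquad L=\lfloor\eta\lambda\rfloor .$$
We shall prove that any sets $X,Y$ of finite measure with $m(X)m(Y)\ge\eta$ satisfy
$$\int_X\int_Y|K|^2\,dm\,dm\le C\eta\,m(X)m(Y). \tag{6}$$

Lay $L$ consecutive copies of $X$ in the plane by the map $(r,\phi)\mapsto(r\cos\alpha\phi,r\sin\alpha\phi)$, $0\le\phi<2\pi L$. Call the result $\tilde X$, and define $\tilde Y$ likewise. Their areas satisfy $|\tilde X||\tilde Y|\ge\eta^3$. Let $\mu$ and $\sigma$ be the uniform probability measures on these sets, and put $\mathbb P=\mu\times\sigma$.

Let $U$ be the rotation by $2\pi\alpha$, and let $N$ be the number of integers $k$ with $|k|<\lambda/2$. Define
$$\mathcal K(x,y)=\frac1N\sum_{|k|<\lambda/2}e^{2\pi ik\Phi}e^{-ix\cdot U^ky},\qquad \mathcal R=\{(x,y):|\mathcal K(x,y)|\ge\eta,\ |x||y|\ge\lambda/10\}.$$
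On $\tilde X\times\tilde Y$, this range of $k$ differs from the range in (5) by $O(L)$ terms. Hence $|K|\le|\mathcal K|+C\eta$ when $|x||y|\ge\lambda/10$. By Lemma 1, inequality (6) follows once we show
$$\mathbb P(\mathcal R)\le\eta. \tag{7}$$

Put $T=U^k-U^{k'}$, and let $\langle\cdot\rangle$ be the average over independent uniform $k,k'$ in the above range. The matrix $T$ is a rotation multiplied by $t=2|\sin\pi\alpha(k-k')|$. The probability that $t\le w$ is at most $C(w+\alpha)$, so
$$\big\langle\min(1,\sqrt{w/t})\big\rangle\le C(\sqrt w+\alpha). \tag{8}$$
For any finite positive measures $\mu',\sigma'$, expanding $|\mathcal K|^2$ gives
$$\eta^2\,(\mu'\times\sigma')(\mathcal R)\le\langle|I(T)|\rangle,\qquad I(T)=\iint e^{-ix\cdot Ty}\,d\mu'(x)\,d\sigma'(y). \tag{9}$$

### 3.2 Branching across scales

Use the nested grids of squares of side $D^j$, $j\in\mathbb Z$. Let $\mu_j(x)$ be the $\mu$-mass of the square of side $D^j$ containing $x$, and define $\sigma_j(y)$ in the same way. The points at which the measures *branch at level $j$* form the sets
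$$X_j=\{x:\mu_{j-1}(x)\le D^{-1/2}\mu_j(x)\},\qquad Y_j=\{y:\sigma_{j-1}(y)\le D^{-1/2}\sigma_j(y)\}.$$

**Step 1: Simultaneous branching suppresses resonance.** For every $j$,
$$\mathbb P\big(\mathcal R\cap(X_j\times Y_{3-j})\big)\le C\eta^{198}. \tag{10}$$

Fix squares $Q,Q'$ of positive mass with sides $D^j$ and $D^{3-j}$. Put $\mu'=\mu|_{Q\cap X_j}/\mu(Q)$ and $\sigma'=\sigma|_{Q'\cap Y_{3-j}}/\sigma(Q')$. Each has total mass at most one, and gives mass at most $D^{-1/2}$ to every square of the next finer grid. Two applications of Cauchy–Schwarz give
$$\langle|I|^4\rangle\le\int\Big|\frac1N\sum_ke^{-i(x-x')\cdot U^k(y-y')}\Big|^2d\mu'(x)\,d\mu'(x')\,d\sigma'(y)\,d\sigma'(y').$$
Let $z=|x-x'||y-y'|\le2D^3$. The inner average is a Riemann sum, equal to $J_0(z)+O(\alpha D^3)$.

Outside a set of mass $18D^{-1/2}$, we have $|x-x'|\ge D^{j-1}$ and $|y-y'|\ge D^{2-j}$. There $z\ge D$, and the integrand is $O(1/D)$. Thus $\langle|I|\rangle\le CD^{-1/8}=C\eta^{250}$. Apply (9), multiply by $\mu(Q)\sigma(Q')$, and sum over the squares to obtain (10).

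**Step 2: Resonance forces branching on one side.** For every $j$,
$$\mathbb P\big(\mathcal R\cap(X_j^c\times Y_{1-j}^c)\big)\le C\eta^{198}. \tag{11}$$

Put $w=D^{-1/5}$. Fix a square $Q$ of side $D^n$, and let $\mu'=\mu|_Q$. Let $\sigma'$ be the restriction of $\sigma$ to those squares of side $D^{-n}$ whose mass is at most
$$\varrho=w^2|\tilde X|D^{-2n}\mu(Q).$$
For any disc $\Delta$ of radius $2D^n$, a Gaussian majorant of its indicator gives
$$\int_\Delta|\widehat{\sigma'}|^2\le CD^{2n}\iint e^{-D^{2n}|y-y'|^2/4}\,d\sigma'(y)\,d\sigma'(y')\le CD^{2n}\varrho .$$
The set $T^{\mathsf T}Q$ lies in such a disc, and $\mu$ has density at most $1/|\tilde X|$. Cauchy–Schwarz and the trivial bound therefore give
$$|I(T)|\le\mu(Q)\min(1,Cw/t).$$
Use (8) and (9), and sum over $Q$. Outside a subset of $\mathcal R$ of measure $C\eta^{-2}D^{-1/10}=C\eta^{198}$, we obtain
$$\sigma_{-n}(y)>w^2|\tilde X|D^{-2n}\mu_n(x).$$
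Exchanging the two variables gives, with an exceptional set of the same size,
$$\mu_j(x)>w^2|\tilde Y|D^{2j}\sigma_{-j}(y).$$
Take $n=j-1$ and multiply the two inequalities:
$$\frac{\mu_j(x)}{\mu_{j-1}(x)}\cdot\frac{\sigma_{1-j}(y)}{\sigma_{-j}(y)}>\eta^3D^{6/5}\ge D .$$
On $X_j^c\times Y_{1-j}^c$ both ratios are smaller than $D^{1/2}$. This proves (11).

**Step 3: The rotated copies supply initial branching.** Let $A_u=\{D^u\le|x|<D^{u+1}\}$. For $j\in\{u-1,u-2\}$,
$$\mu(A_u\setminus X_j)+\sigma(A_u\setminus Y_j)\le CD^{-1/2}. \tag{12}$$

The measure $\mu$ is an average of uniform measures on orbits $\{U^kx:0\le k<L\}$. An orbit of radius $r$ in $A_u$ satisfies $L\alpha r\ge D^j$ and $\alpha r\le D^{j-1}$. It therefore meets at most $CL\alpha r/D^j$ squares of side $D^j$.

Each of these squares has fewer than $D^{1/2}$ subsquares of side $D^{j-1}$ outside $X_j$. Each subsquare contains at most $CD^{j-1}/(\alpha r)$ orbit points. So at most $CLD^{-1/2}$ of the $L$ orbit points lie outside $X_j$. The same count applies to $\sigma$.

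**Step 4: Selecting two annuli.** Suppose that (7) is false. Let $\mu'$ be the restriction of $\mu$ to the annuli with $\mu(A_u)\le\eta^{19}$, and let $\rho$ be its density. By Plancherel's theorem,
$$\|\hat\rho\|_4^4=(2\pi)^2\int\rho(x_1)\rho(x_2)\rho(x_3)\rho(x_1+x_2-x_3)\,dx_1\,dx_2\,dx_3 .$$
The two largest of the four arguments differ in modulus by a factor at most $3$, so they lie in equal or adjacent annuli. Integrate over these two arguments and a third, and bound the remaining density by $1/|\tilde X|$. This gives $\|\hat\rho\|_4^4\le C\eta^{19}/|\tilde X|$.

With $\sigma'=\sigma$, Hölder's inequality now gives $|I(T)|\le\min(1,C\eta^4t^{-1/2})$. By (8) and (9), these annuli carry at most $C\eta^2$ of the measure of $\mathcal R$. The same holds in the variable $y$.

At most $\eta^{-19}$ annuli remain on each side. Hence $\mathbb P(\mathcal R\cap(A_u\times A_v))\ge\eta^{39}/2$ for some $u,v$. Since $|x||y|\ge D^{10}/10$ on $\mathcal R$, we have $u+v\ge8$. By (12), the set
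$$\mathcal R'=\mathcal R\cap\big[(A_u\cap X_{u-1})\times(A_v\cap Y_{v-1}\cap Y_{v-2})\big]$$
has measure $\beta\ge\eta^{40}$.

**Step 5: Propagation without loss.** Let $Z_y=\{x:(x,y)\in\mathcal R'\}$. Call a pair $(x,x')$ *poor* if
$$\sigma\{y:x,x'\in Z_y\}<\beta^2/20 .$$
The $\sigma$-average of $\mu(Z_y)^2$ is at least $\beta^2$. The average $\mu\times\mu$-mass of the poor pairs in $Z_y\times Z_y$ is at most $\beta^2/20$. Subtracting ten times the second quantity from the first, we find a section $Z=Z_{y_0}$ such that $\mu(Z)^2\ge\beta^2/2$ and at most one tenth of the pairs in $Z\times Z$ are poor.

Call a level $j$ *active* if $\mu(Z\cap X_j)\ge\mu(Z)/2$. The level $u-1$ is active, because $Z\subset X_{u-1}$.

Suppose that $j$ is active and $j-2$ is not. Consider the triples $(x,x',y)$ with
$$x\in Z\cap X_j,\qquad x'\in Z\setminus X_{j-2},\qquad x,x'\in Z_y .$$
Their measure is at least
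$$\Big(\frac14-\frac1{10}\Big)\frac{\beta^2}{2}\cdot\frac{\beta^2}{20}\ge\frac{3}{800}\,\eta^{160}.$$
If $y\in Y_{3-j}$, then $(x,y)$ lies in the set in (10). Otherwise $(x',y)$ lies in the set in (11) at level $j-2$. The triples therefore have measure at most $C\eta^{198}$, which is impossible for small $\eta$.

It follows that all the levels $u-1,u-3,u-5,\dots$ are active. Since $u+v\ge8$, one of them satisfies $3-j\in\{v-1,v-2\}$. For this $j$, repeat the count with $x'$ ranging over all of $Z$. The lower bound still holds. Now every $y$ that occurs lies in $Y_{3-j}$, by the definition of $\mathcal R'$, so (10) gives a contradiction. This proves (7), and hence (6).

### 3.3 The operator bound

Write $\omega=m(X)m(Y)$. Estimating by the Hilbert–Schmidt norm, we see that the $L^2$ operator norm of $1_YFP_\perp1_X$ is at most $\min(1,C\sqrt{\eta\omega})$ when $\omega\ge\eta$. When $\omega<\eta$, it is at most $C\sqrt\omega$. In both cases it is at most $C(\eta\omega)^{1/4}$. Consequently,
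$$|\langle f_2,FP_\perp f_1\rangle|\le C\eta^{1/4}\,m(X)^{3/4}m(Y)^{3/4}\qquad\text{whenever } |f_1|\le1_X,\ |f_2|\le1_Y .$$
This is a restricted weak type $(4/3,4)$ estimate. Marcinkiewicz interpolation [15] with the $L^2$ bound gives $\|FP_\perp\|_{1/4}\le C\eta^{1/8}$. Riesz–Thorin interpolation with $\|FP_\perp\|_0=1$ then gives $\|FP_\perp\|_\delta\le(C\eta)^{\delta/2}$ for $\delta\le1/4$. Since $\eta\le C\alpha^{c_0}$, Proposition 2 follows. ∎

## 4. Entropic information

We first record Hirschman's differentiation argument [2], in a form that requires only admissibility.

**Lemma 3.** *Let $P$ project onto a set of angular modes, and suppose that $\|FP\|_\delta\le1-\kappa\delta/2+o(\delta)$ as $\delta\downarrow0$. Then $\Sigma(\psi)\ge\kappa$ for every normalized admissible $\psi=P\psi$.*

*Proof.* Put $\psi_\delta=\psi\min(|\psi|^\delta,2)$. Its norm in $L^{2/(1+\delta)}$ is at most one, and
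$$|\psi_\delta-\psi|\le|\psi|\min\big(1,2\delta\,\big|\ln|\psi|\big|\big).$$
Dominated convergence gives $\|\psi_\delta-\psi\|_2^2=o(\delta)$ and $\langle\psi,\psi_\delta\rangle=1-\delta S(\psi)/2+o(\delta)$. The same holds for $\chi=F\psi$. Therefore
$$\langle\chi_\delta,FP\psi_\delta\rangle=1-\delta\,\Sigma(\psi)/2+o(\delta).$$
The left side has modulus at most $\|FP\|_\delta$. ∎

Next we separate the radial part of a state, in the spirit of Rothaus's lemma [16]. Write
$$\psi=\sqrt{1-\varepsilon}\,f+\sqrt\varepsilon\,h,\qquad f\text{ radial},\quad h=P_\perp h,\quad\|f\|_2=\|h\|_2=1 .$$
The function $t^2(2+|\ln t|)$ is increasing, convex and doubling. Admissible functions thus form a linear space that is stable under angular averaging. In particular, $f$ and $h$ are admissible when $\psi$ is.

**Lemma 4.** *Let $0<\varepsilon<1$, $W=(1-\varepsilon)|f|^2+\varepsilon|h|^2$, and $\zeta=f/|f|$ (with $\zeta=1$ where $f=0$). Then*
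$$S(\psi)=(1-\varepsilon)S(f)-\varepsilon\int\big[|h|^2\ln W+2(\operatorname{Re}\bar\zeta h)^2\big]dm+O(\varepsilon^2+\varepsilon\mathcal E), \tag{13}$$
*where $\mathcal E=\int|h|^2\min\Big(1,\frac{\sqrt\varepsilon\,|h|}{\sqrt{1-\varepsilon}\,|f|}\Big)dm\le1$. Consequently,*
$$\Sigma(\psi)\ge(1-\varepsilon)\Sigma(f)+\varepsilon\Sigma(h)-C\varepsilon. \tag{14}$$

*Proof.* For complex $u\ne0$ and $v$,
$$\begin{aligned}|u+v|^2\ln|u+v|^2={}&|u|^2\ln|u|^2+2\operatorname{Re}(\bar uv)(1+\ln|u|^2)+|v|^2\ln(|u|^2+|v|^2)\\&+|v|^2+2\frac{(\operatorname{Re}\bar uv)^2}{|u|^2}+O\big(|v|^2\min(1,|v/u|)\big).\end{aligned}$$
By scaling it suffices to check this for $u=1$. It is then Taylor's formula when $|v|\le1/2$. When $|v|\ge1/2$, the difference of the two sides is $O(|v|^2)$.

Take $u=\sqrt{1-\varepsilon}\,f$ and $v=\sqrt\varepsilon\,h$; points where $f=0$ contribute as claimed directly. The term linear in $v$ vanishes on integration over $\phi$. Since $-(1-\varepsilon)\ln(1-\varepsilon)-\varepsilon=O(\varepsilon^2)$, we obtain (13).

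The function $W$ is a probability density, so Gibbs' inequality gives $-\int|h|^2\ln W\,dm\ge S(h)$. Adding the corresponding estimate for $F\psi$ gives (14). ∎

### Case A: States of definite angular momentum

In the variable $s=r^2$, the transform acts on a single mode, up to a phase, as
$$\mathcal H_\nu f(s')=\frac12\int_0^\infty J_\nu(\sqrt{ss'})f(s)\,ds .$$

Suppose first that $0\le\nu\le1/2$. We use the Babenko inequality for the Bessel operator, due to Fitouhi [17]; for $\nu=0$ it is Beckner's theorem. It states that, for $1<q\le2$, the norm of $f\mapsto s^{-\nu/2}\mathcal H_\nu(s^{\nu/2}f)$ from $L^q(s^\nu ds)$ to $L^{q/(q-1)}(s^\nu ds)$ is attained at $e^{-s/2}$. Equivalently,
$$\|s^{-\nu\delta/2}\mathcal H_\nu f\|_{\frac2{1-\delta}}\le\Gamma(1+\nu)^{-\delta}\left[\frac{(1-\delta)^{1-\delta}}{(1+\delta)^{1+\delta}}\right]^{\frac{1+\nu}2}\|s^{\nu\delta/2}f\|_{\frac2{1+\delta}} .$$
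In the same range of $\nu$ we have $|J_\nu(z)|\le\sqrt{2/(\pi z)}$ [18]. Interpolating this bound with unitarity gives
$$\|s^{\delta/4}\mathcal H_\nu f\|_{\frac2{1-\delta}}\le(2\pi)^{-\delta/2}\|s^{-\delta/4}f\|_{\frac2{1+\delta}} .$$
Stein–Weiss interpolation [15] of these two estimates, in the proportion $1:2\nu$, cancels the weights. Lemma 3 then applies with
$$\kappa(\nu)=\frac{2\,[\,1+\nu+\ln\Gamma(1+\nu)+\nu\ln2\pi\,]}{1+2\nu}\qquad(0\le\nu\le1/2).$$
Here $\kappa(0)=2$. For $\nu>0$ we have $\kappa(\nu)>2$, because $\ln\Gamma(1+\nu)\ge-0.58\,\nu$ and $\ln2\pi>1.83$.

For $\nu>1/2$, the Riesz–Thorin theorem allows us to take
$$\kappa(\nu)=2\ln\frac{2}{\sup_z|J_\nu(z)|}.$$
Landau [19] proved that $\sup|J_\nu|$ decreases with $\nu$ and is at most $0.68\,\nu^{-1/3}$. Moreover, $\sin^2z/z\le5/6$. This is immediate for $z\ge6/5$, and for smaller $z$ it follows from $\sin^2z\le z^2-z^4/3+2z^6/45$. Hence $\sup J_{1/2}^2\le5/(3\pi)$, and $\kappa(\nu)\ge\ln(12\pi/5)>2$. We have proved the following.

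**Theorem A.** *For every $0<\alpha\le1$ and every flux, a normalized admissible state of angular momentum $\ell$ satisfies*
$$S_r+S_p\ge2\ln(\pi\alpha)+\kappa(\nu_\ell)\ge2\ln(\pi e\alpha).$$
*The second inequality is strict unless $\ell=\Phi$. Also, $\kappa(\nu)\ge\frac23\ln(1+\nu)-C$.*

The states (2) have bounded position and momentum densities with finite second moments, so they are admissible. Theorem A therefore covers every $n$ and $\ell$ in all four potential models of [1].

For these states, dilation invariance shows that $S_r+S_p$ does not depend on $\Omega$, and hence not on the uniform magnetic field. The sums tabulated in [1] do depend on the field. The momentum density is defined there as the Fourier transform of the position density, which is not a normalized probability distribution.

### Case B: Arbitrary states on a narrow cone

Proposition 2 and Lemma 3 give $\Sigma(h)\ge c_0\ln\lambda-C$. Combining this with Theorem A and (14), we find an absolute constant $C_1$ such that every normalized admissible state satisfies
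$$\Sigma(\psi)\ge(1-\varepsilon)\,\kappa(\nu_0)+\varepsilon\,(c_0\ln\lambda-C_1),\qquad\varepsilon=\|P_\perp\psi\|_2^2 . \tag{15}$$
The cases $\varepsilon=0$ and $\varepsilon=1$ hold directly. Choose $\alpha_0=\exp[-(C_1+3)/c_0]$. For $\alpha\le\alpha_0$ the last bracket is at least $3$, which gives the main result.

**Theorem B.** *There is an absolute constant $\alpha_0>0$ such that, for all $0<\alpha\le\alpha_0$, all fluxes and all normalized admissible states,*
$$\boxed{\,S_r+S_p\ \ge\ 2\ln(\pi e\alpha)+\varepsilon\,}$$
*Here $\varepsilon$ is the probability that the angular momentum differs from a fixed integer nearest to $\Phi$. If $\Phi$ is an integer, the value $2\ln(\pi e\alpha)$ is attained by $\Psi\propto e^{i\Phi\phi}e^{-\Omega r^2/2}$. Otherwise the infimum is strictly larger.*

### Case C: Arbitrary cone and flux

Let $\mathcal S(\alpha,\Phi)$ be the infimum of $S_r+S_p$ over normalized admissible states. Inequality (15) holds for every $\alpha\le1$. Since $1+\nu_0\le2\lambda$, it implies $\Sigma\ge c_0\ln(1+\nu_0)-C$.

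For an upper bound, take $\psi\propto r^{\nu_0}e^{-r^2/2}$, which is an eigenfunction of $F$. In the variable $s$, its density is a gamma distribution of variance $1+\nu_0$. The Gaussian maximizes entropy at fixed variance, so $\Sigma(\psi)\le\ln[2\pi e(1+\nu_0)]$.

**Theorem C.** *For all $0<\alpha\le1$ and all $\Phi$, with $\nu_0=\operatorname{dist}(\Phi,\mathbb Z)/\alpha$,*
$$c_0\ln(1+\nu_0)-C\ \le\ \mathcal S(\alpha,\Phi)-2\ln(\pi e\alpha)\ \le\ \ln(1+\nu_0)+\ln(2\pi/e).$$

### Case D: Symmetry breaking at $\alpha=1/2$

Let $\Phi=0$, and consider the oscillator $\mathcal A=r^2+F^*p^2F$. It has a real orthonormal eigenbasis $e_k$, formed from Laguerre functions times $\cos\ell\phi$ or $\sin\ell\phi$. With $\Lambda_k=2n+\lambda|\ell|$,
$$\mathcal Ae_k=2(\Lambda_k+1)e_k,\qquad Fe_k=e^{-i\pi\Lambda_k/2}e_k .$$
For $h=P_\perp h=\sum_kz_ke_k$, formula (13) leads to the quadratic form
$$\begin{aligned}\mathcal Q(h)&=\langle h,\mathcal Ah\rangle-2\|h\|_2^2-2\|\operatorname{Re}h\|_2^2-2\|\operatorname{Re}Fh\|_2^2\\&=2\sum_k\big[\Lambda_k|z_k|^2-(\operatorname{Re}z_k)^2-(\operatorname{Re}e^{-i\pi\Lambda_k/2}z_k)^2\big].\end{aligned}$$
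The minimum of the $k$-th bracket over the phase of $z_k$ is
$$\big(\Lambda_k-1-|\cos(\pi\Lambda_k/2)|\big)\,|z_k|^2,\qquad\Lambda_k\ge\lambda. \tag{16}$$

**Theorem D.** *Let $0<\alpha<1$ and $\Phi=0$. The Gaussian is a local minimizer of $S_r+S_p$ among normalized admissible states, in the $L^2$ topology, if and only if $\alpha\le1/2$. In particular, (1) fails for every $1/2<\alpha<1$.*

*Proof.* Suppose first that $1<\lambda<2$. At $\Lambda_k=\lambda$, the coefficient in (16) equals $\lambda-1-\sin(\pi(\lambda-1)/2)$, which is negative. So $\mathcal Q(h)<0$ for a suitable normalized complex multiple $h$ of $r^\lambda e^{-r^2/2}\cos\phi$. By (13) and dominated convergence,
$$\Sigma(\sqrt{1-\varepsilon}\,g+\sqrt\varepsilon\,h)=2+\varepsilon\mathcal Q(h)+o(\varepsilon)<2$$
for small $\varepsilon>0$.

If $\lambda=2$, then $F$ is the planar Fourier transform on even functions, and BBM gives $\Sigma\ge2$.

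Now let $\lambda>2$. By (16), $\mathcal Q(h)\ge2(\lambda-2)\|h\|_2^2$. Suppose that $\psi_n\to g$ in $L^2$ and $\Sigma(\psi_n)<2$. Since $\Sigma(f_n)\ge2$, we have $0<\varepsilon_n\to0$ and $f_n\to g$.

Take the densities of Lemma 4 for $\psi_n$ and $F\psi_n$, and let $W_n$ and $W_n'$ be their pointwise maxima with $g^2$. Both tend to $g^2$ in $L^1$. Define
$$q_n(v)=-\int|v|^2\ln W_n\,dm-\int|Fv|^2\ln W_n'\,dm .$$
With primes marking the momentum quantities, (13) gives
$$q_n(h_n)\le2+2\|\operatorname{Re}\bar\zeta_nh_n\|_2^2+2\|\operatorname{Re}\bar\zeta_n'Fh_n\|_2^2+C(\varepsilon_n+\mathcal E_n+\mathcal E_n')\le C. \tag{17}$$
For positive integrable $V,V'$ and admissible $v$, Gibbs' inequality and Theorem C give
$$-\int|v|^2\ln V\,dm-\int|Fv|^2\ln V'\,dm\ge-\|v\|_2^2\Big(C+\ln\!\int V\,dm+\ln\!\int V'\,dm\Big). \tag{18}$$

We first show that $h_n$ is precompact. Apply (18) with $V=W_ne^{\min(r^2/2,R)}$ and the analogous $V'$. For each fixed $R$, their integrals have limits at most $2$. By (17), the masses of $h_n$ and $Fh_n$ outside the disc $\Delta=\{r^2\le2R\}$ then have upper limit at most $C/R$. The operator $1_\Delta F^*1_\Delta$ is Hilbert–Schmidt, so precompactness follows.

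Along a subsequence, $h_n\to h$ in $L^2$, with $\|h\|_2=1$ and $h=P_\perp h$. We may also assume that all the relevant sequences converge almost everywhere. Then $\zeta_n,\zeta_n'\to1$ and $\mathcal E_n,\mathcal E_n'\to0$.

Let $h^\circ$ be a finite truncation of the eigenfunction expansion of $h$. We have $(\ln W_n)^2\le r^4+W_n$, and $h^\circ$ is bounded with Gaussian decay. Hence $-(\ln W_n)h^\circ\to r^2h^\circ$ in $L^2$, and likewise in momentum space. Expand $q_n(h_n)$ around $h^\circ$, and bound $q_n(h_n-h^\circ)$ from below by (18). The cross term tends to $2\operatorname{Re}\langle h-h^\circ,\mathcal Ah^\circ\rangle=0$, so
$$\liminf_nq_n(h_n)\ge\langle h^\circ,\mathcal Ah^\circ\rangle-C\|h-h^\circ\|_2^2 .$$
Letting $h^\circ\to h$ and using (17), we obtain $\mathcal Q(h)\le0$. This is a contradiction. ∎

The unstable interval $1/2<\alpha<1$ also appears in [20], where the kernel of $F$ is shown to exceed its value at the apex.

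## 5. Conclusions

The numerical comparison with the flat BBM bound in [1] can be replaced by an uncertainty relation that contains the defect parameter. The bound $2\ln(\pi e\alpha)$ holds on every cone with $\alpha\le1$ for states of definite angular momentum. On sufficiently narrow cones it holds for all states and all fluxes, and it is sharp at integer flux. On every such cone with $\alpha\le 1$, the excess of the optimal constant over this value grows logarithmically in $\operatorname{dist}(\Phi,\mathbb Z)/\alpha$.

Two questions remain open. First, $\alpha_0$ is computable in principle, but I have not evaluated it. Theorem D suggests that (1) holds for all $\alpha\le1/2$; for general states with $\alpha_0<\alpha<1/2$ and non-integer $1/\alpha$, only local minimality at integer flux is proved here. Second, for $1/2<\alpha<1$, which includes weak cosmic strings, the optimal constant at integer flux lies strictly below the Gaussian value, and its exact value is not determined.
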